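\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notations}
\newtheorem{example}{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\la}{\leftarrow}
\newcommand{\ra}{\rightarrow}
\newcommand{\tl}{\triangleleft}
\newcommand{\tr}{\triangleright}
\newcommand{\cl}[1]{\langle #1\rangle}

\title{Extended diassociative semigroups and Koszulity\\ of generalized dendriform operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Foissy attached an operad $\calP_\Omega$ of generalized dendriform algebras to any extended diassociative semigroup (EDS) $\Omega$,
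and proved that it is Koszul when $\Omega$ is finite and nondegenerate. We prove that $\calP_\Omega$ is Koszul for every EDS,
over every field. In particular, weak nondegeneracy, which was stated to be necessary for Koszulity, is not;
we correct the presentation of the Koszul dual on which this statement relied. We also prove a converse:
a set with four products is an EDS if, and only if, the operad obtained after duplicating one of its elements is Koszul.
The duplication cannot be omitted: there are infinite sets whose products satisfy no nontrivial identity and whose operad is Koszul.
\end{abstract}

\noindent\textbf{\textit{AMS classification.}} 18M70; 18M65; 17A30; 05C05.

\tableofcontents

\section*{Introduction}

A dendriform algebra has two products $\prec$ and $\succ$ which make it a bimodule over the associative algebra defined by their sum.
Loday \cite{Loday} described the free objects with plane binary trees, and proved that the dendriform operad is Koszul,
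with the diassociative operad as its dual. Versions in which the products are indexed by a set $\Omega$ were later considered:
\begin{itemize}
\item matching dendriform algebras \cite{ZGG}, where $\Omega$ has no structure;
\item dendriform family algebras \cite{ZGM}, where $\Omega$ is a semigroup.
\end{itemize}
Both are special cases of a definition due to Foissy \cite{Foissy}. If $\Omega$ is a set with four products $\la,\ra,\tl,\tr$,
an $\Omega$-dendriform algebra is a vector space with products $\prec_\alpha$ and $\succ_\alpha$, for $\alpha\in\Omega$, satisfying:
\begin{align}
\label{eq1}(a\prec_\alpha b)\prec_\beta c&=a\prec_{\alpha\la\beta}(b\prec_{\alpha\tl\beta}c)
+a\prec_{\alpha\ra\beta}(b\succ_{\alpha\tr\beta}c),\\
\label{eq2}(a\succ_\alpha b)\prec_\beta c&=a\succ_\alpha(b\prec_\beta c),\\
\label{eq3}a\succ_\alpha(b\succ_\beta c)&=(a\prec_{\alpha\tl\beta}b)\succ_{\alpha\la\beta}c
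+(a\succ_{\alpha\tr\beta}b)\succ_{\alpha\ra\beta}c.
\end{align}
The corresponding nonsymmetric operad is denoted by $\calP_\Omega$. By \cite[Proposition 15]{Foissy},
binary trees with internal edges typed by $\Omega$ give the free $\Omega$-dendriform algebra exactly when the four products
satisfy fifteen identities. One then says that $\Omega$ is an extended diassociative semigroup (EDS).

The Koszulity of $\calP_\Omega$ is studied in \cite{Foissy} through two maps from $\Omega^2$ to itself:
\begin{align*}
\varphi_\la(\alpha,\beta)&=(\alpha\la\beta,\alpha\tl\beta),&\varphi_\ra(\alpha,\beta)&=(\alpha\ra\beta,\alpha\tr\beta).
\end{align*}
An EDS is nondegenerate if both are bijective, and weakly nondegenerate if the linear map
$(\varphi_\la,\varphi_\ra):\K\Omega^2\longrightarrow\K\Omega^2\oplus\K\Omega^2$ is injective.
For a finite EDS, \cite[Theorem 30]{Foissy} states that nondegeneracy is sufficient for Koszulity and that weak nondegeneracy is necessary.
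The first condition is restrictive: for family algebras, it means that the semigroup is a group.
Of the 24 EDS of cardinality two listed in \cite{Foissy}, only four are nondegenerate, and the question is left open for five others.

Some related results are known. Giraudo's polydendriform operads \cite{Giraudo}, which correspond to family algebras
over the semigroups $(\{1,\ldots,n\},\min)$, are Koszul. For the analogous parametrization of associative algebras,
Foissy \cite{FoissyAs} proved Koszulity for finitely many parameters with no nondegeneracy hypothesis,
and obtained the Koszul dual by transposing the structure map. Cochain complexes for family and matching dendriform algebras
are constructed in \cite{Das,MandalDas}.\\

We show here that no hypothesis is needed (Theorem \ref{theomain}):
\begin{center}
\emph{For any EDS $\Omega$, finite or not, and over any field, the operad $\calP_\Omega$ is Koszul.}
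\end{center}
Hence the necessary condition of \cite[Theorem 30]{Foissy} is incorrect. It was deduced from a presentation of the Koszul dual
which is valid only in the nondegenerate case. The general presentation is given in Proposition \ref{propdual},
together with a basis: the dimension in arity $n$ is always $n|\Omega|^{n-1}$.

We then ask whether the EDS axioms themselves can be weakened. Let $\Omega$ be any set with four products,
and let $\Omega^+$ be obtained by adding a second copy of one of its elements. We prove (Corollary \ref{corconverse}):
\begin{center}
\emph{$\Omega$ is an EDS if, and only if, $\calP_{\Omega^+}$ is Koszul.}
\end{center}
This is false with $\calP_\Omega$ in place of $\calP_{\Omega^+}$ (Theorem \ref{theofree}). Our counterexamples are infinite,
and we do not know whether a finite one exists.

The proofs start from the classical bimodule interpretation of the dendriform axioms.
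For arbitrary $\Omega$, the free $\Omega$-dendriform algebra turns out to be a free bimodule over an associative algebra $U$.
A resolution of the trivial $\calP_\Omega$-module is then obtained as the tensor product of two resolutions over $U$.
When $\Omega$ is a singleton, this is the chain complex of the free dendriform algebra studied in \cite{Loday}.\\

The first section contains the bimodule description of free algebras. Koszulity is proved in the second one,
where we also treat the Koszul dual and the commutative operad, based on typed words. The last section deals with the converse.

\begin{notation}
Vector spaces are taken over a field $\K$, of any characteristic except in Section \ref{secwords}.
Throughout, $\Omega$ is a nonempty set with four products $\la,\ra,\tl,\tr$; no axiom is assumed unless this is specified.
Statements of \cite{Foissy} are quoted from its version of February 2020.
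\end{notation}

\section{Free $\Omega$-dendriform algebras}

\subsection{Extended diassociative semigroups}

We group the fifteen axioms of \cite[Definitions 1 and 2]{Foissy} into five equalities of triples.

\begin{defi}\label{defEDS}
For $\alpha,\beta,\gamma\in\Omega$, we put
\begin{align*}
p&=\alpha\tl\beta,&q&=(\alpha\la\beta)\tl\gamma,&r&=\alpha\tr(\beta\ra\gamma),&s&=\beta\tr\gamma.
\end{align*}
The set $\Omega$ is an EDS if, for all $\alpha,\beta,\gamma\in\Omega$:
\begin{align}
\label{eq4}\big((\alpha\la\beta)\la\gamma,\ p\la q,\ p\tl q\big)
&=\big(\alpha\la(\beta\la\gamma),\ \alpha\tl(\beta\la\gamma),\ \beta\tl\gamma\big),\\
\label{eq5}\big((\alpha\la\beta)\la\gamma,\ p\ra q,\ p\tr q\big)
&=\big(\alpha\la(\beta\ra\gamma),\ \alpha\tl(\beta\ra\gamma),\ \beta\tr\gamma\big),\\
\label{eq6}\big((\alpha\ra\beta)\la\gamma,\ \alpha\tr\beta,\ (\alpha\ra\beta)\tl\gamma\big)
&=\big(\alpha\ra(\beta\la\gamma),\ \alpha\tr(\beta\la\gamma),\ \beta\tl\gamma\big),\\
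\label{eq7}\big((\alpha\la\beta)\ra\gamma,\ (\alpha\la\beta)\tr\gamma,\ \alpha\tl\beta\big)
&=\big(\alpha\ra(\beta\ra\gamma),\ r\la s,\ r\tl s\big),\\
\label{eq8}\big((\alpha\ra\beta)\ra\gamma,\ (\alpha\ra\beta)\tr\gamma,\ \alpha\tr\beta\big)
&=\big(\alpha\ra(\beta\ra\gamma),\ r\ra s,\ r\tr s\big).
\end{align}
\end{defi}

\begin{notation}
\begin{enumerate}
\item If $A$ is an $\Omega$-dendriform algebra, we put $E(A)=\K\Omega\otimes A$, we write $[\alpha,a]$ for $\alpha\otimes a$,
and we define a product on $E(A)$ by
\[[\alpha,a]*[\beta,b]=[\alpha\la\beta,\,a\prec_{\alpha\tl\beta}b]+[\alpha\ra\beta,\,a\succ_{\alpha\tr\beta}b].\]
This is the sum of the two products of \cite[Proposition 18]{Foissy}.
\item We denote by $D=\bigoplus_{n\geqslant1}\calP_\Omega(n)$ the free $\Omega$-dendriform algebra on one generator $x$,
and we put $E=E(D)$. All the spaces built from $D$ are graded by the number of occurrences of $x$, which we call the arity.
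The component of arity $n$ of such a space $M$ is denoted by $M(n)$.
\end{enumerate}
\end{notation}

The implication $1\Longrightarrow2$ of the next lemma is contained in \cite[Proposition 18]{Foissy}.

\begin{lemma}\label{lemassoc}
The following conditions are equivalent:
\begin{enumerate}
\item $\Omega$ is an EDS.
\item $E(A)$ is associative for any $\Omega$-dendriform algebra $A$.
\item $(e_1*e_2)*e_3=e_1*(e_2*e_3)$ for any $e_1,e_2,e_3\in E(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We expand $([\alpha,a]*[\beta,b])*[\gamma,c]$ and apply (\ref{eq1}) to $(a\prec_pb)\prec_qc$.
We expand $[\alpha,a]*([\beta,b]*[\gamma,c])$, and apply (\ref{eq3}) to $a\succ_r(b\succ_sc)$ and (\ref{eq2}) to the term
of the form $a\succ(b\prec c)$. In both cases, the result is a sum of five terms, one of each of the forms
\begin{gather*}
[\lambda,a\prec_\mu(b\prec_\rho c)],\qquad[\lambda,a\prec_\mu(b\succ_\rho c)],\qquad[\lambda,(a\succ_\mu b)\prec_\rho c],\\
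[\lambda,(a\prec_\rho b)\succ_\mu c],\qquad[\lambda,(a\succ_\rho b)\succ_\mu c].
\end{gather*}
The five triples $(\lambda,\mu,\rho)$ are, in this order, the left sides of (\ref{eq4})--(\ref{eq8}) for the first expression,
and the right sides for the second one. This gives $1\Longrightarrow2$, and $2\Longrightarrow3$ is trivial.

Relations (\ref{eq1})--(\ref{eq3}) express each remaining monomial of arity 3, exactly once, in terms of the five families above.
So, for $a=b=c=x$, the displayed elements form a basis of $E(3)$. This gives $3\Longrightarrow1$.
\end{proof}

\subsection{The bimodule structure}

\begin{defi}
Let $A$ be an $\Omega$-dendriform algebra. We denote by $U(A)$ the quotient of the unitary tensor algebra $T(E(A))$
by the ideal generated by the elements $e\otimes e'-e*e'$, with $e,e'\in E(A)$.
The class of $e\in E(A)$ is denoted by $\overline e$, and the class of $[\alpha,a]$ by $\cl{\alpha,a}$.
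\end{defi}

Relations (\ref{eq1})--(\ref{eq3}) say precisely that $A$ is a $U(A)$-bimodule, with
\begin{align}
\label{eq9}a\,\cl{\alpha,b}&=a\prec_\alpha b,&\cl{\alpha,a}\,b&=a\succ_\alpha b.
\end{align}
If $E(A)$ is associative, then $U(A)=\K\oplus E(A)$.

We put $U=U(D)$. It is graded by the arity, with $U(0)=\K$. Its augmentation is denoted by $\varepsilon$,
and its augmentation ideal by $U_+$. The defining ideal of $U$ is zero in arity 1, and in arity 2 it is a complement of $E(2)$
in $E(2)\oplus E(1)^{\otimes2}$. Hence the map $e\mapsto\overline e$ is bijective in arities 1 and 2, for any $\Omega$.

\begin{prop}\label{propfree}
For any set $\Omega$ with four products, the following map is bijective:
\[\theta:\left\{\begin{array}{rcl}
U\otimes U&\longrightarrow&D\\
u\otimes u'&\longmapsto&u\,x\,u'.
\end{array}\right.\]
\end{prop}

\begin{proof}
We see $M=U\otimes U$ as the free $U$-bimodule on $1\otimes1$, so that $\theta$ is a bimodule morphism.
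For $m,m'\in M$, we put
\begin{align*}
m\prec_\alpha m'&=m\,\cl{\alpha,\theta(m')},&m\succ_\alpha m'&=\cl{\alpha,\theta(m)}\,m'.
\end{align*}
By (\ref{eq9}), $\theta$ is compatible with all these products. Therefore, in $U$:
\[\cl{\alpha,\theta(m)}\cl{\beta,\theta(m')}=\cl{\alpha\la\beta,\theta(m\prec_{\alpha\tl\beta}m')}
+\cl{\alpha\ra\beta,\theta(m\succ_{\alpha\tr\beta}m')}.\]
Letting both sides act on $M$, on the right and on the left, we obtain (\ref{eq1}) and (\ref{eq3}) in $M$.
Relation (\ref{eq2}) holds because the two actions commute. So $M$ is $\Omega$-dendriform.

Let $\sigma:D\longrightarrow M$ be the algebra morphism sending $x$ to $1\otimes1$.
The endomorphism $\theta\circ\sigma$ of $D$ fixes $x$, so it is the identity. Consequently,
\[\sigma(a\,\cl{\alpha,b})=\sigma(a)\prec_\alpha\sigma(b)=\sigma(a)\,\cl{\alpha,b},\]
and similarly on the left. So $\sigma\circ\theta$ is a bimodule endomorphism of $M$ which fixes $1\otimes1$: it is the identity.
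\end{proof}

\begin{remark}
For an EDS, this gives $D\cong(\K\oplus\K\Omega\otimes D)\otimes\K x\otimes(\K\oplus\K\Omega\otimes D)$,
which is the decomposition of a typed binary tree at its root used in \cite{Foissy}.
The case of arbitrary $\Omega$ will be needed in Section \ref{secconverse}.
\end{remark}

\section{Koszulity of the operad of $\Omega$-dendriform algebras}

\subsection{Reminders on right modules}

We refer to \cite[Sections 4 and 5]{Fresse} and \cite[Chapters 6 and 7]{LV} for the following facts.
Let $\calP$ be a binary quadratic nonsymmetric operad, with space of relations $R$, and let $D=\bigoplus_n\calP(n)$.
The free right $\calP$-module on a graded space $M$ is
\[M\circ\calP=\bigoplus_{n}M(n)\otimes D^{\otimes n},\]
where $\calP$ acts by substitution for the occurrences of $x$, read from left to right.
We denote by $w\circ(a_1,\ldots,a_n)$ the action of $a_1,\ldots,a_n\in D$ on an element $w$ of arity $n$.
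Applying an element of $\calP(2)$ to two consecutive factors is a morphism of right modules from $D^{\otimes(n+1)}$ to $D^{\otimes n}$.
The trivial module $I=\K x$ is the quotient of $D$ by its components of arity $\geqslant2$.

The homology of the bar construction of $\calP$, graded by the number of vertices, is $\mathrm{Tor}^\calP(I,I)$.
It can be computed from any free resolution of the right module $I$. The operad $\calP$ is Koszul if $\mathrm{Tor}_k^\calP(I,I)$
is concentrated in arity $k+1$ for all $k$. Equivalently, the Koszul complex $\mathcal C\circ\calP$ is a resolution of $I$,
where $\mathcal C$ is the Koszul dual cooperad; its term of degree $k$ is $\mathcal C(k+1)\otimes D^{\otimes(k+1)}$.
No finiteness hypothesis is involved. We shall use the two following consequences.

\begin{lemma}\label{lemkoszul}
\begin{enumerate}
\item Assume that $I$ has a resolution by free right modules $M_k\circ\calP$, $k\geqslant0$, with $M_k$ concentrated in arity $k+1$.
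Then $\calP$ is Koszul. If moreover $\calP(2)$ is finite-dimensional, then $\dim\calP^!(k+1)=\dim M_k$.
\item Let $\partial:R\otimes D^{\otimes3}\longrightarrow\calP(2)\otimes D^{\otimes2}$ be the restriction of the map defined,
for $f,g\in\calP(2)$, by
\begin{align*}
(f\circ_1g)\otimes a\otimes b\otimes c&\longmapsto f\otimes g(a,b)\otimes c,&
(f\circ_2g)\otimes a\otimes b\otimes c&\longmapsto f\otimes a\otimes g(b,c).
\end{align*}
If $\calP$ is Koszul, the right module $\mathrm{Ker}(\partial)$ is generated by its component of arity $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The functor $-\circ_\calP I$ sends the resolution to a complex with terms $M_k$. Its differential preserves the arity,
so it is zero, and $\mathrm{Tor}_k^\calP(I,I)\cong M_k$. Thus $\calP$ is Koszul and $\mathcal C(k+1)\cong M_k$.

2. Up to sign, $\partial$ is the differential from degree 2 to degree 1 of the Koszul complex.
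Its kernel is therefore a quotient of $\mathcal C(4)\otimes D^{\otimes4}$.
\end{proof}

\subsection{A resolution of the trivial module}

We return to $\calP_\Omega$. For $k\geqslant0$, we put $C^r_k=E^{\otimes k}\otimes U$ and $C^l_k=U\otimes E^{\otimes k}$.
Writing bars for tensor products, we define $d:C^r_k\longrightarrow C^r_{k-1}$ and $d:C^l_k\longrightarrow C^l_{k-1}$ by:
\begin{align*}
d(e_1|\ldots|e_k|u)&=\sum_{i=1}^{k-1}(-1)^{i-1}e_1|\ldots|e_i*e_{i+1}|\ldots|e_k|u
+(-1)^{k-1}e_1|\ldots|e_{k-1}|\overline{e_k}u,\\
d(u|e_1|\ldots|e_k)&=u\overline{e_1}|e_2|\ldots|e_k+\sum_{i=1}^{k-1}(-1)^iu|e_1|\ldots|e_i*e_{i+1}|\ldots|e_k.
\end{align*}
By definition of $U$, $d^2=0$ on $C^r_2$ and $C^l_2$. If $E$ is associative, $d^2=0$ in all degrees.

\begin{prop}\label{propres}
Let $2\leqslant N\leqslant\infty$. Assume that $(C^r_k)_{k\leqslant N}$ and $(C^l_k)_{k\leqslant N}$ are complexes,
and that the homology of each one is $\K$, in degree $0$. Then $I$ has a resolution by the free right modules $M_k\circ\calP_\Omega$, where
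\[M_k=\bigoplus_{\substack{i+j=k\\0\leqslant i,j\leqslant N}}(\K\Omega)^{\otimes i}\otimes(\K\Omega)^{\otimes j}\]
is placed in arity $k+1$. In particular, $\calP_\Omega$ is Koszul.
\end{prop}

\begin{proof}
Let $F$ be the tensor product of complexes $C^r_{\leqslant N}\otimes\K x\otimes C^l_{\leqslant N}$.
By the K\"unneth formula, its homology is $\K x$, in degree $0$. By Proposition \ref{propfree}:
\[F_k=\bigoplus_{i,j}E^{\otimes i}\otimes(U\otimes\K x\otimes U)\otimes E^{\otimes j}
\cong\bigoplus_{i,j}E^{\otimes i}\otimes D\otimes E^{\otimes j}\cong M_k\otimes D^{\otimes(k+1)}.\]
The last identification moves the factors $\K\Omega$ to the front and keeps the order of the factors $D$.

Each term of the differential of $F$ modifies two consecutive factors of $E^{\otimes i}\otimes D\otimes E^{\otimes j}$,
in one of the following ways:
\begin{align*}
[\alpha,a]\otimes[\beta,b]&\longmapsto[\alpha,a]*[\beta,b],&
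[\alpha,a]\otimes b&\longmapsto a\succ_\alpha b,&
a\otimes[\beta,b]&\longmapsto a\prec_\beta b.
\end{align*}
So, once the elements of $\Omega$ are fixed, the differential is a sum of maps which apply an element of $\calP_\Omega(2)$
to two consecutive factors of $D^{\otimes(k+1)}$. It is therefore a morphism of right modules.
Finally, $F_0=D$ and $H_0(F)=I$. We conclude with Lemma \ref{lemkoszul}.
\end{proof}

\begin{theo}\label{theomain}
For any EDS $\Omega$, the operad $\calP_\Omega$ is Koszul.
\end{theo}

\begin{proof}
By Lemma \ref{lemassoc}, $E$ is associative, so $U=\K\oplus E$. Then $C^r$ and $C^l$ are the normalized bar resolutions of $\K$,
as a right and as a left $U$-module. Explicitly, a homotopy between the identity of $C^r$ and its projection on $\K\subseteq C^r_0$
is given, for $e\in E$, by
\begin{align*}
h(e_1|\ldots|e_k|1)&=0,&h(e_1|\ldots|e_k|\overline e)&=(-1)^ke_1|\ldots|e_k|e|1,
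\end{align*}
and the case of $C^l$ is symmetric. Proposition \ref{propres} applies with $N=\infty$.
\end{proof}

\begin{example}
We use the names of \cite[Section 1.4]{Foissy} for the EDS of cardinality two. The operads of B2, C3, D2, E3 and G3,
which are left undecided there, are Koszul; for C3, this also follows from \cite{Giraudo}. So are the operads of
A1, A2, B1, C1, C2, C4, C5, D1, E1, E2, G1, G2 and H1, although these EDS are not weakly nondegenerate.
The simplest of them is $\mathrm{A1}=\{a,b\}$, whose four products are constant, equal to $a$.
\end{example}

\subsection{Koszul dual}

As in the associative case \cite{FoissyAs}, the dual relations involve the transposes of the linearizations
of $\varphi_\la$ and $\varphi_\ra$.

\begin{prop}\label{propdual}
Let $\Omega$ be a finite EDS, of cardinality $\omega$. The operad $\calP_\Omega^!$ is generated by products
$\dashv_\alpha$ and $\vdash_\alpha$, $\alpha\in\Omega$, with the following relations, for $\lambda,\mu\in\Omega$:
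\begin{align*}
a\dashv_\lambda(b\dashv_\mu c)&=\sum_{\varphi_\la(\alpha,\beta)=(\lambda,\mu)}(a\dashv_\alpha b)\dashv_\beta c,&
(a\dashv_\mu b)\vdash_\lambda c&=\sum_{\varphi_\la(\alpha,\beta)=(\lambda,\mu)}a\vdash_\alpha(b\vdash_\beta c),\\
a\dashv_\lambda(b\vdash_\mu c)&=\sum_{\varphi_\ra(\alpha,\beta)=(\lambda,\mu)}(a\dashv_\alpha b)\dashv_\beta c,&
(a\vdash_\mu b)\vdash_\lambda c&=\sum_{\varphi_\ra(\alpha,\beta)=(\lambda,\mu)}a\vdash_\alpha(b\vdash_\beta c),\\
(a\vdash_\lambda b)\dashv_\mu c&=a\vdash_\lambda(b\dashv_\mu c).
\end{align*}
For any $n\geqslant1$, $\dim\calP^!_\Omega(n)=n\omega^{n-1}$. A basis is given by the monomials
\[x\vdash_{\alpha_1}\Big(\ldots\vdash_{\alpha_{i-1}}\Big(x\vdash_{\alpha_i}
\big((\ldots(x\dashv_{\beta_1}x)\ldots)\dashv_{\beta_j}x\big)\Big)\ldots\Big),\qquad i+j=n-1,\]
with $\alpha_1,\ldots,\alpha_i,\beta_1,\ldots,\beta_j\in\Omega$.
\end{prop}

\begin{proof}
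The free operad on $2\omega$ binary generators has dimension $8\omega^2$ in arity 3, and $\dim R=3\omega^2$.
We use the standard pairing, in which $\dashv_\alpha,\vdash_\alpha$ are dual to $\prec_\alpha,\succ_\alpha$,
with the sign $+$ for the bracketing $(ab)c$ and the sign $-$ for $a(bc)$. Consider
\[\sum_{\varphi_\la(\alpha,\beta)=(\lambda,\mu)}(a\dashv_\alpha b)\dashv_\beta c-a\dashv_\lambda(b\dashv_\mu c).\]
It is orthogonal to (\ref{eq2}) and (\ref{eq3}). Its pairing with the relation (\ref{eq1}) of index $(\alpha,\beta)$
is $1-1$ if $\varphi_\la(\alpha,\beta)=(\lambda,\mu)$, and $0$ otherwise. The same computation applies to the other four families.
The $5\omega^2$ relations of the statement are linearly independent, since each left side occurs in only one of them.
So they form a basis of $R^\perp$.

The dimension is given by Lemma \ref{lemkoszul} and Proposition \ref{propres}, with $N=\infty$.
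It remains to prove that the span $S$ of the displayed monomials, in all arities, is the whole operad.
It contains $x$, and is stable under $a\mapsto x\vdash_\alpha a$ and, by the last relation, under $a\mapsto a\dashv_\alpha x$.
By the first four relations and induction on the arity of a monomial $b$, it is stable under $a\mapsto b\vdash_\alpha a$
and $a\mapsto a\dashv_\alpha b$. So it contains all monomials.
\end{proof}

\begin{remark}
The presentation of \cite[Proposition 27]{Foissy} contains the relations
\[(a\dashv_\alpha b)\dashv_\beta c=a\dashv_{\alpha\la\beta}(b\dashv_{\alpha\tl\beta}c)
=a\dashv_{\alpha\ra\beta}(b\vdash_{\alpha\tr\beta}c).\]
If $(\alpha',\beta')\neq(\alpha,\beta)$ has the same image as $(\alpha,\beta)$ under $\varphi_\la$ or $\varphi_\ra$,
one of them is not orthogonal to the relation (\ref{eq1}) of index $(\alpha',\beta')$.
So that presentation agrees with ours exactly when $\Omega$ is nondegenerate. The necessary condition of \cite[Theorem 30]{Foissy}
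is obtained by comparing with $3\omega^2$ the dimension in arity 3 given by that presentation.
But $\dim\calP^!_\Omega(3)=\dim R=3\omega^2$ in all cases, so no condition arises.
\end{remark}

\subsection{The case of typed words}\label{secwords}

An EDS is commutative if $\alpha\ra\beta=\beta\la\alpha$ and $\alpha\tr\beta=\beta\tl\alpha$ for all $\alpha,\beta$.
An $\Omega$-dendriform algebra is then called commutative if $a\succ_\alpha b=b\prec_\alpha a$ for all $a,b,\alpha$.

\begin{prop}
If $\Omega$ is a commutative EDS and $\K$ has characteristic zero, the symmetric operad of commutative $\Omega$-dendriform algebras is Koszul.
\end{prop}

\begin{proof}
By \cite[Proposition 17]{Foissy}, the free algebra on a vector space $X$ is the space of typed words
$A=\bigoplus_{n\geqslant1}(\K\Omega)^{\otimes(n-1)}\otimes X^{\otimes n}$, and $v\prec_\alpha a$ is given by concatenation if $v\in X$.
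In other words, the right action gives a bijection $X\otimes U(A)\longrightarrow A$.

Tensoring $X$ with the bar resolution $C^l$ of $U(A)=\K\oplus E(A)$, we obtain a resolution of $X$, natural in $X$, with terms
\[A\otimes E(A)^{\otimes k}\cong(\K\Omega)^{\otimes k}\otimes A^{\otimes(k+1)}.\]
Its differential applies products to consecutive factors $A$. So it comes from a resolution of the trivial right module
by the free modules on $(\K\Omega)^{\otimes k}\otimes\K[\mathfrak S_{k+1}]$, placed in arity $k+1$.
The first point of Lemma \ref{lemkoszul} holds for symmetric operads, with the same proof.
\end{proof}

\section{From Koszulity to the EDS axioms}\label{secconverse}

\subsection{Sets with a redundant element}

\begin{defi}
\begin{enumerate}
\item An element $\nu\in\Omega$ is redundant if it is not a value of $\tl$ or $\tr$, and if there exists $\nu'\neq\nu$ such that
$\nu\bullet\alpha=\nu'\bullet\alpha$ and $\alpha\bullet\nu=\alpha\bullet\nu'$ for any $\alpha\in\Omega$
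and any $\bullet\in\{\la,\ra,\tl,\tr\}$.
\item Let us fix $\nu'\in\Omega$. We put $\Omega^+=\Omega\sqcup\{\nu\}$, and we denote by $\pi:\Omega^+\longrightarrow\Omega$
the retraction sending $\nu$ to $\nu'$. The four products are extended to $\Omega^+$ by $\alpha\bullet\beta=\pi(\alpha)\bullet\pi(\beta)$.
\end{enumerate}
\end{defi}

The added element of $\Omega^+$ is redundant. Each side of (\ref{eq4})--(\ref{eq8}) takes the same value at $(\alpha,\beta,\gamma)$
and at $(\pi(\alpha),\pi(\beta),\pi(\gamma))$, so $\Omega^+$ is an EDS if, and only if, $\Omega$ is.

\begin{theo}\label{theoconverse}
Let $\Omega$ be a set with four products, having a redundant element. Then $\calP_\Omega$ is Koszul if, and only if, $\Omega$ is an EDS.
\end{theo}

\begin{proof}
By Theorem \ref{theomain}, only the direct implication has to be proved. We identify $\K\Omega$ with $E(1)$ and $U(1)$,
and we denote by $W\subseteq(\K\Omega)^{\otimes3}$ the kernel of the associator
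\[e_1\otimes e_2\otimes e_3\longmapsto(e_1*e_2)*e_3-e_1*(e_2*e_3).\]
By Lemma \ref{lemassoc}, we have to show that $W=(\K\Omega)^{\otimes3}$.

The generators $\prec_\alpha,\succ_\alpha$ and the relations (\ref{eq1})--(\ref{eq3}) give identifications
\begin{align*}
\calP_\Omega(2)\otimes D^{\otimes2}&=(D\otimes E)\oplus(E\otimes D),\\
R\otimes D^{\otimes3}&=(D\otimes E\otimes E)\oplus(E\otimes D\otimes E)\oplus(E\otimes E\otimes D).
\end{align*}
We denote these spaces by $F_1$ and $F_2$. For $a\in D$ and $e,e'\in E$, the map $\partial$ of Lemma \ref{lemkoszul} is given by
\begin{align*}
\partial(a|e|e')&=a\overline e|e'-a|e*e',&
\partial(e|a|e')&=\overline ea|e'-e|a\overline{e'},&
\partial(e|e'|a)&=e*e'|a-e|\overline{e'}a.
\end{align*}
By Proposition \ref{propfree}, $D=xU\oplus U_+D$. So $F_k=F'_k\oplus F''_k$ for $k=1,2$, where $F'_k=xU\otimes E^{\otimes k}$,
and $F''_k$ is the sum of $U_+D\otimes E^{\otimes k}$ and of the summands of $F_k$ beginning with $E$.
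The map $\partial$ respects this decomposition. Moreover, $F''_2$ is a right submodule of $F_2$,
because $U_+D=\sum_\alpha D\succ_\alpha D$.\\

\textit{First step.} We construct a linear map $\Lambda:F_2\longrightarrow(\K\Omega)^{\otimes3}$.
Let $\nu$ be a redundant element, and $\nu'$ as in the definition. Let $\chi$ be the linear form on $U$
which vanishes outside arity 1 and gives the coefficient of $\cl{\nu,x}$ in arity 1.
By Proposition \ref{propfree}, we can define a linear form $\xi$ on $D$ by
\[\xi(uxu')=\chi(u)\chi(u').\]
If $\mu\neq\nu$, then $\chi(u\cl{\mu,a})=\chi(\cl{\mu,a}u)=0$ for any $u\in U$ and $a\in D$,
so $\xi$ vanishes on $D\prec_\mu D$ and $D\succ_\mu D$. As $\nu$ is not a value of $\tl$ or $\tr$, the map
\[\zeta:E\longrightarrow\K\Omega,\qquad\zeta([\alpha,a])=\xi(a)\alpha,\]
vanishes on $E*E$. Extended by zero to the other tensor powers of $E$, it vanishes on the defining ideal of $U$.
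It thus induces a map $\overline\zeta:U\longrightarrow\K\Omega$, which is zero on $\K$ and on $U_+^2$.
We define $\eta:D\longrightarrow\K\Omega$ by $\eta(uxu')=\varepsilon(u)\overline\zeta(u')$.
If $\varepsilon_D(a)$ denotes the coefficient of $x$ in $a\in D$, then
\begin{align}
\label{eq10}\eta(a\prec_\alpha b)&=\varepsilon_D(a)\xi(b)\alpha,&\eta(U_+D)&=0.
\end{align}
We put $\Lambda=\eta\otimes\zeta\otimes\zeta$ on $D\otimes E\otimes E$, and $\Lambda=0$ on the other two summands of $F_2$.
Note that $\Lambda(F''_2)=0$.\\

\textit{Second step.} Let us prove that $\Lambda(\mathrm{Ker}(\partial))=(\K\Omega)^{\otimes3}$.
The element $[\nu,x]-[\nu',x]$ annihilates $E$ on both sides, so its class $t\in U$ satisfies $tU_+=U_+t=0$.
We put $z=txt$. Then $\xi(z)=1$, and $z\prec_\mu z=z\succ_\mu z=0$ for any $\mu\in\Omega$.
Hence $[\alpha,z]*[\beta,z]=0$ for any $\alpha,\beta\in\Omega$. It follows that, for any $\alpha,\beta,\gamma\in\Omega$,
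\[x\cl{\alpha,z}\,\big|\,[\beta,z]\,\big|\,[\gamma,z]\]
belongs to $\mathrm{Ker}(\partial)$. By (\ref{eq10}), its image under $\Lambda$ is $\alpha\otimes\beta\otimes\gamma$.\\

\textit{Third step.} Let $w\in\mathrm{Ker}(\partial)$ be of arity 4 and let $a_1,\ldots,a_4\in D$.
Let us prove that $\Lambda(w\circ(a_1,\ldots,a_4))\in W$. As $F''_2$ is a submodule on which $\Lambda$ vanishes,
we can replace $w$ by its component in $F'_2$, which is still in $\mathrm{Ker}(\partial)$. Then
\[w=\sum x\overline{e_1}|e_2|e_3+x|w_1+x|w_2,\]
with $w_0=\sum e_1\otimes e_2\otimes e_3\in E(1)^{\otimes3}$, $w_1\in E(2)\otimes E(1)$ and $w_2\in E(1)\otimes E(2)$.
Recall that $e\mapsto\overline e$ is bijective in arities 1 and 2. The components of $\partial(w)=0$
in $xU(2)\otimes E(1)$ and in $xU(1)\otimes E(2)$ give
\begin{align*}
w_1&=-\sum e_1*e_2|e_3,&w_2&=\sum e_1|e_2*e_3.
\end{align*}
The component in $x\otimes E(3)$ then gives $w_0\in W$.

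After substitution of $a_1,\ldots,a_4$, each term coming from $w_1$ or $w_2$ still has a factor in $E*E$,
so it is sent to zero by $\Lambda$. By (\ref{eq10}), the remaining terms give
\[\Lambda(w\circ(a_1,\ldots,a_4))=\varepsilon_D(a_1)\xi(a_2)\xi(a_3)\xi(a_4)\,w_0\in W.\]

\textit{Last step.} If $\calP_\Omega$ is Koszul, Lemma \ref{lemkoszul} and the third step give
$\Lambda(\mathrm{Ker}(\partial))\subseteq W$. By the second step, $W=(\K\Omega)^{\otimes3}$.
\end{proof}

\begin{cor}\label{corconverse}
Let $\Omega$ be any set with four products. The following conditions are equivalent:
\begin{enumerate}
\item $\Omega$ is an EDS.
\item $\calP_{\Omega^+}$ is Koszul.
\item $\calP_{\Omega\times\Omega'}$ is Koszul for any EDS $\Omega'$, the products being defined componentwise.
\end{enumerate}
\end{cor}

\begin{proof}
The equivalence $1\Longleftrightarrow2$ is Theorem \ref{theoconverse} for $\Omega^+$.
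A direct product of EDS is an EDS, so $1\Longrightarrow3$ follows from Theorem \ref{theomain}.
For $3\Longrightarrow1$, we take $\Omega'=\mathrm{A1}=\{a,b\}$. Any element $(\alpha,b)$ of $\Omega\times\Omega'$ is redundant,
so $\Omega\times\Omega'$ is an EDS by Theorem \ref{theoconverse}. Its quotient $\Omega$ is then an EDS too.
\end{proof}

In particular, Theorem \ref{theomain} cannot be extended to any larger class of sets with four products
which is stable under direct products, for instance to a class defined by a strictly weaker system of identities.

\subsection{Koszul operads which do not come from an EDS}

\begin{theo}\label{theofree}
Let $\Omega$ be a set with four products. We assume that $\la:\Omega^2\longrightarrow\Omega$ is injective,
and that no value of $\tl$ is a value of $\la$ or $\ra$. Then $\calP_\Omega$ is Koszul and $\Omega$ is not an EDS.
\end{theo}

\begin{proof}
The second hypothesis implies that $|\Omega|\geqslant2$. If $\la$ were associative, its injectivity would give
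$\alpha\la\beta=\alpha$ for all $\alpha,\beta$, which contradicts injectivity. So $\Omega$ is not an EDS.

Let $\Omega_\tl$ be the set of values of $\tl$. By hypothesis, $(\K\Omega_\tl\otimes D)\cap(E*E)=0$.
We can therefore choose a graded subspace $G$ such that
\begin{align*}
E&=G\oplus(E*E),&\K\Omega_\tl\otimes D&\subseteq G.
\end{align*}

\textit{First step.} Assume that $*:E\otimes E\longrightarrow E$ is injective in arities $\leqslant n$.
Then $E(k)\cong G(k)\oplus(E\otimes E)(k)$ for $k\leqslant n$, so $E$ coincides in these arities
with the free nonassociative algebra generated by $G$. The components of $U$ of arity $\leqslant n$ depend only on those of $E$.
Hence the natural map $T(G)\longrightarrow U$ is bijective in arities $\leqslant n$,
and the product $U\otimes G\longrightarrow U$ is injective in these arities.

For $\mu\in\Omega_\tl$, we have $[\mu,b]\in G$ and $(uxu')\prec_\mu b=ux(u'\cl{\mu,b})$. By Proposition \ref{propfree},
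the map $\prec_\mu:D\otimes D\longrightarrow D$ is then injective in arities $\leqslant n+1$.\\

\textit{Second step.} Let us prove by induction on $n$ that $*$ is injective in arities $\leqslant n$.
There is nothing to prove for $n=1$. Assume the result for $n$. We put $D_\ell=U(\ell)xU$,
so that $D=\bigoplus_{\ell\geqslant0}D_\ell$. Elements of $D_\ell$ have arity $>\ell$, so, by (\ref{eq9}):
\begin{align*}
D_\ell\prec_\mu D&\subseteq D_\ell,&D_\ell\succ_\mu D&\subseteq\bigoplus_{\ell'>\ell}D_{\ell'}.
\end{align*}
Let $y$ be a nonzero element of $(E\otimes E)(n+1)$, written as $\sum\alpha\otimes\beta\otimes y^\ell_{\alpha,\beta}$,
with $y^\ell_{\alpha,\beta}\in D_\ell\otimes D$. Let $\ell$ be minimal such that some $y^\ell_{\alpha,\beta}$ is nonzero.
The component in $\K\Omega\otimes D_\ell$ of the image of $y$ under $*$ is
\[\sum_{\alpha,\beta\in\Omega}\big[\alpha\la\beta,\ \prec_{\alpha\tl\beta}(y^\ell_{\alpha,\beta})\big].\]
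The elements $\alpha\la\beta$ are pairwise distinct, so this is nonzero by the first step.
This ends the induction. Thus $*$ is injective and $U=T(G)$.\\

\textit{Last step.} We consider the map
\[\Psi:(E\otimes E\otimes U)\oplus(G\otimes U)\longrightarrow E\otimes U,\]
given by $d(e|e'|u)=e*e'|u-e|\overline{e'}u$ on the first summand and by the inclusion on the second one.
Without the term $e|\overline{e'}u$, this map is bijective, by the second step. This term strictly increases the arity of the factor $U$,
which is bounded in each total arity. By triangularity, $\Psi$ is bijective.
Moreover, $d$ sends $G\otimes U$ bijectively onto $U_+$, as $U=T(G)$. So the sequence
\[0\longrightarrow C^r_2\longrightarrow C^r_1\longrightarrow C^r_0\longrightarrow\K\longrightarrow0\]
is exact. The symmetric argument applies to $C^l$, and we conclude with Proposition \ref{propres}, for $N=2$.
\end{proof}

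\begin{example}
\begin{enumerate}
\item The hypotheses hold for $\Omega=\{0,1,2,\ldots\}$, with $\alpha\la\beta=\alpha\ra\beta=2^\alpha(2\beta+1)$
and $\alpha\tl\beta=\alpha\tr\beta=0$.
\item They also hold for the set of all formal expressions in $\la,\ra,\tl,\tr$ on countably many variables.
Hence the Koszulity of $\calP_\Omega$ alone implies no nontrivial identity between the four products.
\end{enumerate}
In both cases, $\calP_\Omega$ is Koszul, whereas $\calP_{\Omega^+}$ is not.
\end{example}

\begin{remark}
The hypotheses of Theorem \ref{theofree} force $\Omega$ to be infinite. For a finite set with no redundant element,
we leave open whether the Koszulity of $\calP_\Omega$ implies the EDS axioms.
\end{remark}

\end{document}
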